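# The spectrum of the singular Friedrichs–Lee Hamiltonian without boundary-value theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchi, Ligabò and Lonigro described the absolutely continuous, pure point and singular continuous spectrum of the Friedrichs–Lee Hamiltonian with a form factor in $\mathcal H_{-2}$. Their proof, like the classical Aronszajn–Donoghue argument, rests on the boundary theory of Herglotz functions. We give a short proof, under the same hypotheses, from the spectral theorem and first-course analysis. The absolutely continuous parts are compared by one application of Hölder's inequality. The singular part is located by taking one supremum. We use no theorem on the existence of boundary values, no differentiation theorem, no covering lemma and no scattering theory.

## 1. The theorem and its history

### Setting

Let $(X,\mu)$ be a $\sigma$-finite measure space and $\mathcal H=L^2(X,\mu)$. Inner products are conjugate-linear in the first entry. Let $\Omega$ be multiplication by a real measurable function $\omega$. Fix $\varepsilon\in\mathbb R$ and $g\in\mathcal H_{-2}$, that is, a measurable function with $g/(\omega-i)\in\mathcal H$. Put
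$$
h=\frac{\omega g}{1+\omega^2},\qquad g_z=\frac{g}{\omega-z}\quad(z\notin\mathbb R).
$$
The Friedrichs–Lee Hamiltonian $H$ acts in $\mathbb C\oplus\mathcal H$. Its domain consists of the vectors $(a,\xi-ah)$ with $a\in\mathbb C$ and $\xi\in D(\Omega)$, and
$$
H(a,\xi-ah)=\Big(\varepsilon a+\int\bar g\,\xi\,d\mu,\ \ \omega\xi+\frac{ag}{1+\omega^2}\Big). \tag{1}
$$

The coupling measure $\kappa(B)=\int_{\omega^{-1}(B)}|g|^2d\mu$ satisfies $\int(1+t^2)^{-1}d\kappa<\infty$. Define
$$
\Sigma(z)=\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\kappa(t),
\qquad
G(\lambda)=\int\frac{d\kappa(t)}{(t-\lambda)^2}\in[0,\infty],
$$
where $1/0=\infty$. Set
$$
Z=\{\lambda\in\mathbb R:\ \Sigma(\lambda+iy)\to\varepsilon-\lambda\ \text{ as }y\downarrow0\},
$$
$$
Z_{\rm pp}=Z\cap\{G<\infty\},\qquad Z_{\rm sc}=Z\cap\{G=\infty\}.
$$
Let $\mathcal H_g$ be the cyclic subspace of $g$, the closed span of the vectors $g_z$. We identify $\mathcal H_g^\perp$ with $0\oplus\mathcal H_g^\perp$.

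We write $|B|$ for Lebesgue measure and $\sigma_{\rm pp}$ for the closure of the set of eigenvalues. A *minimal support* of a measure $m$ is a set that carries $m$ and whose $m$-null Borel subsets are Lebesgue null.

**Theorem** ([FLL, Theorem 4.3]). *The operator $H$ is self-adjoint, and the following hold.*

**(a)** *The absolutely continuous parts of $H$ and $\Omega$ are unitarily equivalent. In particular $\sigma_{\rm ac}(H)=\sigma_{\rm ac}(\Omega)$.*

**(b)** *The space $\mathcal H_g^\perp$ reduces $H$ and $\Omega$, and the two operators coincide on it. In particular $\sigma_{\rm sc}(H|_{\mathcal H_g^\perp})=\sigma_{\rm sc}(\Omega|_{\mathcal H_g^\perp})$.*

**(c)** $\sigma_{\rm pp}(H)=\sigma_{\rm pp}(\Omega|_{\mathcal H_g^\perp})\cup\overline{Z_{\rm pp}}$.

**(d)** *The set $Z_{\rm sc}$ is a minimal support for a maximal singular continuous spectral measure of $H$ on $\mathbb C\oplus\mathcal H_g$.*

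This covers all five assertions of the theorem in [FLL]. We follow the proof given there in two respects: $\mathcal H_g$ is the cyclic subspace, and (d) concerns the coupled part of $H$. The printed statement is looser on both points. Section 4 shows that it is false without these two readings.

### Previous proofs

The singular operator and its resolvent were constructed by Dereziński and Früboes [DF], and again in [FLL]. The spectral description is a version of the theorem of Aronszajn [A] and Donoghue [D] on rank-one perturbations. Concise treatments are given by Simon [S1], by Gesztesy and Tsekanovskii [GT] and, for the regular Friedrichs model, by Jakšić, Kritchevski and Pillet [JKP, §2.2].

These are the simplest proofs I know. Like [FLL, Proposition 4.8], they import the following facts about a nonzero Herglotz function $F$ with measure $m$.

1. The limit $F(x+i0)$ exists and is finite for almost every $x$ (Fatou's theorem).
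2. This limit is nonzero almost everywhere.
3. The density of $m_{\rm ac}$ is $\pi^{-1}\operatorname{Im}F(x+i0)$.
4. The singular part $m_{\rm s}$ is carried by the set where $\operatorname{Im}F(x+i0)=\infty$ (de la Vallée Poussin's theorem).

The deduction from these facts is short. The work lies in the facts themselves, which are normally derived from the differentiation theory of measures. Liaw and Treil [LT] give a short proof of fact 4, and they also use boundary values for the absolutely continuous part. Alternatively, (a) follows from trace-class scattering theory, which says nothing about (c) or (d).

### What is new

The contribution is a proof that dispenses with facts 1–3 altogether. They are replaced by the inequality
$$
\Big(\int_K w^{1/5}\,dx\Big)^5\le C_K^4\,\widetilde m(K)\qquad(K\text{ compact}),
$$
where $w$ is the absolutely continuous density of the measure of $F$, and $\widetilde m$ is the measure of $-1/F$. This inequality is proved on horizontal lines inside the half-plane. To my knowledge this route to (a) is new. Fact 4 is proved directly in one paragraph, and the eigenvalues are read off from the eigenvalue equation.

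Thus the three short lemmas of Section 2 replace all the imported theory. No result of [FLL] is used.

The ingredients have classical sources. Lemma 1 is the Kolmogorov–Smirnov estimate with its usual proof. Fractional powers of Borel transforms were used in spectral theory by Aizenman and Molchanov [AM], and by Simon [S2] to detect absolutely continuous parts. Lemma 3 uses the idea of F. Riesz's rising sun lemma (see [F]), at a single point.

## 2. Three lemmas

Let $\mathbb C_+$ be the open upper half-plane and $P_y(t)=\dfrac{y}{\pi(t^2+y^2)}$ the Poisson kernel. Besides basic measure theory, we use the mean value property and the fact that $P_y*u\to u$ in $L^1$ for $u\in L^1(\mathbb R)$.

**Lemma 1.** *If $F:\mathbb C_+\to\mathbb C_+$ is holomorphic and $K\subset\mathbb R$ is compact, then*
$$
C_K(F):=\sup_{0<y\le1}\int_K|F(x+iy)|^{1/2}dx<\infty .
$$

*Proof.* The principal root $\sqrt{-iF}$ has argument in $(-\pi/4,\pi/4)$. So $u=\operatorname{Re}\sqrt{-iF}$ is a positive harmonic function with $|F|^{1/2}\le\sqrt2\,u$.

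The map $\zeta\mapsto iy+i\frac{1-\zeta}{1+\zeta}$ sends the unit disc into $\mathbb C_+$, sends $0$ to $i+iy$, and sends $e^{i\theta}$ to $\tan(\theta/2)+iy$. Compose $u$ with this map, apply the mean value property on $|\zeta|=r$, and let $r\uparrow1$. Fatou's lemma gives
$$
\frac1\pi\int_{\mathbb R}\frac{u(x+iy)}{1+x^2}\,dx\le u(i+iy).
$$
The right side is bounded for $0<y\le1$. ∎

**Lemma 2.** *Let $F_1,F_2:\mathbb C_+\to\mathbb C_+$ be holomorphic with $F_1F_2=-1$. Suppose that*
$$
\pi^{-1}\operatorname{Im}F_j(x+iy)=b_jy+(P_y*m_j)(x),
$$
*where $b_j\ge0$ and $m_j$ is a positive measure with $\int(1+t^2)^{-1}dm_j<\infty$. Then the absolutely continuous parts of $m_1$ and $m_2$ are equivalent.*

*Proof.* Let $w$ be the density of $m_{1,\rm ac}$, let $K$ be compact, and write $u_j(x)=\pi^{-1}\operatorname{Im}F_j(x+iy)$ for $0<y\le1$. Since $F_1=-1/F_2$,
$$
P_y*(w1_K)\le u_1=|F_1|^2u_2 .
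$$
Take fifth roots and apply Hölder's inequality with exponents $5/4$ and $5$:
$$
\int_K\big(P_y*(w1_K)\big)^{1/5}dx\le C_K(F_1)^{4/5}\Big(\int_Ku_2\,dx\Big)^{1/5}. \tag{2}
$$

On the right, Fubini's theorem gives
$$
\int_Ku_2\,dx=b_2y|K|+\int(P_y*1_K)\,dm_2 .
$$
We have $(P_y*1_K)(t)\le\min\{1,\ y|K|\operatorname{dist}(t,K)^{-2}\}$. Dominated convergence on $\mathbb R\setminus K$ therefore gives $\limsup_{y\downarrow0}\int_Ku_2\,dx\le m_2(K)$.

On the left, $P_y*(w1_K)\to w1_K$ in $L^1$, hence almost everywhere along a sequence. By Fatou's lemma, (2) yields
$$
\Big(\int_Kw^{1/5}dx\Big)^5\le C_K(F_1)^4\,m_2(K).
$$
So $m_2(K)=0$ implies $m_{1,\rm ac}(K)=0$. By inner regularity $m_{1,\rm ac}\ll m_2$, and hence $m_{1,\rm ac}\ll m_{2,\rm ac}$. Now exchange the indices. ∎

**Lemma 3.** *If $m$ is a finite positive Borel measure on $\mathbb R$, then $(P_y*m)(x)\to\infty$ as $y\downarrow0$, for $m_{\rm s}$-almost every $x$.*

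*Proof.* Suppose not. By inner regularity there are $M>0$ and a compact set $K$ with $|K|=0<m(K)$ on which $\liminf_{y\downarrow0}P_y*m<M$. Put $c=2\pi M$ and choose an open set $U\supset K$ with $c|U|<m(K)$. The function
$$
\phi(s)=m\big(K\cap(-\infty,s)\big)-c\,\big|U\cap(-\infty,s)\big|
$$
is left-continuous, is at most $0$ at $\min K$, and is positive beyond $\max K$. So there is a largest $x$ with $\phi(x)\le0$. For every $y>0$ we have $\phi(x+y)>\phi(x)$, that is,
$$
m\big(K\cap[x,x+y)\big)>c\,\big|U\cap[x,x+y)\big| .
$$
In particular $K$ meets every interval $[x,x+y)$, so $x\in K\subset U$. For small $y$ the right side therefore equals $cy$, and
$$
(P_y*m)(x)\ge\frac{m([x,x+y))}{2\pi y}>M .
$$
This contradicts $x\in K$. ∎

## 3. Proof of the theorem

Let $M_m$ denote multiplication by $t$ in $L^2(\mathbb R,m)$. We use the spectral theorem in the following form. If $A$ is self-adjoint and $u$ is a vector with spectral measure $m$, then the closed span of the vectors $(A-z)^{-1}u$, $z\notin\mathbb R$, contains $u$ and reduces $A$. On this cyclic subspace, $A$ is unitarily equivalent to $M_m$.

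The absolutely continuous, singular continuous and pure point parts of $M_m$ are given by the corresponding parts of $m$. Equivalent measures give unitarily equivalent operators, through multiplication by the square root of the density.

### Step 1. The resolvent

Put $f=\xi-ah$ in (1). Since $\omega f+ag=\omega\xi+ag/(1+\omega^2)$, a vector $(a,f)\in\mathbb C\oplus\mathcal H$ lies in $D(H)$ exactly when $\omega f+ag\in\mathcal H$. In that case
$$
H(a,f)=\Big(\varepsilon a+\int\bar g\,(f+ah)\,d\mu,\ \ \omega f+ag\Big). \tag{3}
$$

Let $W(z)=z-\varepsilon+\Sigma(z)$. This function is holomorphic off $\mathbb R$, satisfies $W(\bar z)=\overline{W(z)}$, and has
$$
\operatorname{Im}W(x+iy)=y+\pi(P_y*\kappa)(x)>0\qquad(y>0). \tag{4}
$$
Set $F=-1/W$ and $v_z=(1,-g_z)$.

We solve $(H-z)(a,f)=(b,\varphi)$ for $z\notin\mathbb R$. The second component says that $f=(\Omega-z)^{-1}\varphi-ag_z$, and every such pair $(a,f)$ lies in $D(H)$. The first component then reads $-W(z)a+\langle g_{\bar z},\varphi\rangle=b$. So $H-z$ is bijective, with bounded inverse
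$$
R(z)=0\oplus(\Omega-z)^{-1}+F(z)\,\langle v_{\bar z},\cdot\,\rangle\,v_z . \tag{5}
$$
By inspection $R(z)^*=R(\bar z)$. This operator is injective, so $D(H)=\operatorname{Ran}R(z)$ is dense. Taking inverses gives $(H-z)^*=H-\bar z$. Thus $H$ is self-adjoint.

Let $\nu$ be the spectral measure of $H$ at $e=(1,0)$. By (5), $R(z)e=F(z)v_z$. Hence
$$
F(z)=\int\frac{d\nu(t)}{t-z},\qquad \operatorname{Im}F(x+iy)=\pi(P_y*\nu)(x). \tag{6}
$$

### Step 2. The uncoupled part

Since $g_z=g_i+(z-i)(\Omega-z)^{-1}g_i$, the space $\mathcal H_g$ is the cyclic subspace of the vector $g_i$ for $\Omega$. The spectral measure of $g_i$ is $d\kappa/(1+t^2)$, which is equivalent to $\kappa$.

The cyclic subspace of $e$ for $H$ is the closed span of the vectors $v_z=(1,-g_z)$. It contains $e$, so it equals $\mathbb C\oplus\mathcal H_g$. On its orthogonal complement the last term of (5) vanishes, so $H=\Omega$ there. This proves (b), and gives
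$$
H\cong M_\nu\oplus\Omega|_{\mathcal H_g^\perp},
\qquad
\Omega\cong M_\kappa\oplus\Omega|_{\mathcal H_g^\perp}. \tag{7}
$$

### Step 3. The absolutely continuous part

By (4) and (6), Lemma 2 applies to $F$ and $W$. So $\nu_{\rm ac}$ and $\kappa_{\rm ac}$ are equivalent. Together with (7), this proves (a).

### Step 4. The eigenvalues

A real number $\lambda$ is an atom of $\nu$ exactly when $e$ is not orthogonal to $\ker(H-\lambda)$, that is, when $H(1,f)=\lambda(1,f)$ for some $f$.

By (3), the second component of this equation is $(\omega-\lambda)f=-g$. It has a solution $f\in\mathcal H$ exactly when $g=0$ almost everywhere on $\{\omega=\lambda\}$ and $g/(\omega-\lambda)$ is square integrable elsewhere. This is the condition $G(\lambda)<\infty$.

For any such solution, $(1,f)$ lies in $D(H)$, and the first component reads
$$
\varepsilon-\lambda=\int\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\kappa(t).
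$$
The integral differs from $\Sigma(\lambda+iy)$ by at most
$$
\int\frac{y\,d\kappa(t)}{|t-\lambda|\,|t-\lambda-iy|}\le y\,G(\lambda).
$$
So the first component says that $\lambda\in Z$. Hence the set of atoms of $\nu$ is $Z_{\rm pp}$. Together with (7), this proves (c).

### Step 5. The singular continuous part

By definition,
$$
Z=\{x:\ W(x+iy)\to0\}=\{x:\ |F(x+iy)|\to\infty\}.
$$
This is a Borel set, because by continuity it suffices to consider rational $y$. Lemma 3 and (6) show that $Z$ carries $\nu_{\rm s}$. Lemma 1 and Fatou's lemma show that $|Z|=0$.

Removing the countable set $Z_{\rm pp}$ of atoms, we see that $Z_{\rm sc}$ carries $\nu_{\rm sc}$. Being Lebesgue null, it is a minimal support. Every spectral measure of $M_\nu$ is absolutely continuous with respect to $\nu$, so $\nu_{\rm sc}$ is a maximal singular continuous spectral measure of $H$ on $\mathbb C\oplus\mathcal H_g$. This proves (d). ∎

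## 4. Remarks

### The printed statement

In [FLL], $\mathcal H_g$ is introduced as $\mathcal L=L^2(\omega^{-1}(\operatorname{supp}\kappa),\mu)$. Remark 4.11 there identifies $\mathcal L$ with the cyclic subspace, and the proof uses the cyclic subspace. In general only the inclusion $\mathcal H_g\subset\mathcal L$ holds.

Part (a) does not involve this space. Part (b) remains true for $\mathcal L$, because $\mathcal L^\perp$ reduces $\Omega$ and lies in $\mathcal H_g^\perp$. The other two parts need the readings adopted in Section 1.

*Part (c) is false with $\mathcal L$ in place of $\mathcal H_g$.* Take $\mathcal H=\mathbb C^2$, $\omega=0$, $g=(1,1)$ and $\varepsilon=0$. Then $\mathcal L^\perp=0$, $\Sigma(z)=-2/z$ and $Z=\{\pm\sqrt2\}$. But $0$ is also an eigenvalue of $H$, with eigenvector $(0,1,-1)$.

*Part (d) is false for $H$ on the whole space.* Take $X=\mathbb R$, $\omega(k)=k$ and $\mu=\delta_0+\gamma$, where $\gamma$ is a Cantor measure on $[2,3]$. Let $g=1_{\{0\}}$ and $\varepsilon=0$. Then $Z=\{\pm1\}$ and $Z_{\rm sc}$ is empty. But $H$ has the singular continuous summand $M_\gamma$.

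By (7), part (d) does hold on the whole space whenever $\Omega|_{\mathcal H_g^\perp}$ has no singular continuous part, and in particular when $g$ is cyclic.

### Two companion results

Formula (5) also gives Theorems 3.4 and 4.1 of [FLL].

The quantities $g_z=\frac{\omega-i}{\omega-z}\,g_i$ and $\Sigma(z)=\int\frac{1+\omega z}{\omega-z}|g_i|^2d\mu$ depend continuously on $g_i\in\mathcal H$. So $R(z)$ is norm continuous in $g\in\mathcal H_{-2}$. In particular, the regular models with form factors $g1_{\{|\omega|\le n\}}$ converge to $H$ in the norm resolvent sense.

Also, $R(z)$ differs from the resolvent of $\varepsilon\oplus\Omega$ by an operator of rank at most two. Weyl's theorem says that self-adjoint operators with compact resolvent difference have the same essential spectrum. Hence $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(\Omega)$, without the exceptional points allowed in [FLL].

The resonance theory of [FLL, §6] requires additional analyticity hypotheses and is not treated here.
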